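\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{const}[thm]{Construction}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\br}{\operatorname{Br}}

\begin{document}

\title[Symmetric powers of conic bundles]{Symmetric powers of conic bundles and\\
unirationality beyond seven singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $k$ be a field of characteristic $\neq 2$ and let $A,B,C\in k[x]$ have
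degree $\leq 2g+1$. The surface
$$
S:=\bigl(y^2=A(x)t^2+B(x)t+C(x)\bigr)\subset {\mathbb A}^3_{xyt}
\eqno{(*)}
$$
is, in general, a family of genus $g$ curves over the $t$-line. It is also
birational to a conic bundle over the $x$-line with $4g+3$ singular fibers.
Koll\'ar and Mella \cite{KM17} proved that $S$ is unirational when $g=1$, by
showing that every conic bundle with 7 singular fibers is unirational.

We go past 7 singular fibers in two ways. First we show that their theorem is
the case $n=1$ of a statement about the symmetric powers $\sym^n(S)$. Each
increase of $n$ allows three more singular fibers.

\begin{thm}\label{sym.thm}
Let $k$ be any field, $\pi:S\to\p^1$ a conic bundle with $\delta$ singular
fibers and $n\geq 1$. Then $\sym^n(S)$ is unirational over $k$ in each of the
following cases.
\begin{enumerate}
\item $\delta$ is odd and $\delta\leq 3n+5$.
\item $n$ is even and $\delta\leq 3n+5$.
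\item $S$ has a $k$-point and $\delta\leq 3n+4$.
\end{enumerate}
\end{thm}

For $n=1$ this gives the unirationality assertions of
\cite[Thm.7 and Cor.8]{KM17}, in every characteristic. For every odd $n$,
part (1) is optimal: if $\delta$ is even or $\delta>3n+5$ then $\sym^n(S)$
need not have a $k$-point; see Proposition \ref{sharp.prop}.

Our second result concerns the surfaces themselves, with up to 9 singular
fibers. It holds over $C_1$ fields, for instance over the function field of a
complex curve.

\begin{thm}\label{nine.thm}
Let $k$ be an infinite $C_1$ field of characteristic $\neq 2$ and
$\pi:S\to \p^1$ a conic bundle with discriminant $\Delta\subset\p^1$.
Assume that one of the following holds.
\begin{enumerate}
\item $\Delta$ is the union of two $k$-subschemes of degrees $\leq 5$ and
$\leq 4$.
\item Over a quadratic extension of $k$, $\Delta$ is the disjoint union of two
conjugate subschemes of degree $4$.
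\end{enumerate}
Then $S$ is unirational over $k$.
\end{thm}

The hypothesis involves only the factorization of the discriminant. Nothing is
assumed about the position of the singular fibers, or about the quadratic
extensions that split them. Case (1) covers every conic bundle with 8 singular
fibers whose discriminant has no irreducible factor of degree $\geq 6$. The same
holds for 9 singular fibers, unless the discriminant is a product of three
irreducible cubics.

For the surfaces $(*)$, genus 2 is exactly the boundary case $n=2$,
$\delta=11$ of Theorem \ref{sym.thm}.

\begin{cor}\label{genus.cor}
Let $S$ be as in $(*)$ and assume that $B^2-4AC$ has $4g+2$ distinct roots.
Then $\sym^n(S)$ is unirational over $k$ whenever $3n\geq 4g-2$.
In particular, $\sym^2(S)$ is unirational for $g=2$.
\end{cor}

Conic bundles over $\p^2_{\CC}$ are known to be unirational if the
discriminant curve has degree $\leq 8$ \cite{Mel14, KM17}.
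Theorem \ref{nine.thm} reaches some reducible curves of degree 10.

\begin{cor}\label{3fold.cor}
Let $Y\to\p^2_{\CC}$ be a conic bundle whose discriminant curve is contained in
the union of two quintics, or in the union of a sextic and a quartic.
Then $Y$ is unirational.
\end{cor}

\begin{say}[What is left open]
The statement one would most like to have next is that every conic bundle with
8 singular fibers and a $k$-point is unirational. This would extend
(\ref{sym.thm}.3) to $\delta=3n+5$ for $n=1$. We neither prove nor disprove it.
Our methods do not cover a general irreducible discriminant of degree 8, even
over $\CC(x)$. We also do not know whether the bound in (\ref{sym.thm}.2) is
optimal.
\end{say}

\section{Conic bundles and their symmetric powers}

\begin{defn}[Conic bundles]\label{cb.defn}
As in \cite{KM17}, a {\it conic bundle} $\pi:S\to\p^1$ over $k$ is a morphism
from a smooth, projective, geometrically irreducible surface whose geometric
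fibers are smooth conics or pairs of distinct lines. We do not require
minimality. The singular fibers lie over a subscheme $\Delta\subset \p^1$,
\'etale over $k$, called the {\it discriminant.} Its degree $\delta$ is the
{\it number of singular fibers,} and $(K_S^2)=8-\delta$. We write $F$ for the
class of a fiber and $\Re_{K/k}$ for Weil restriction.
\end{defn}

Iskovskikh \cite{Isk67} asked whether every conic bundle with a $k$-point is
unirational. In characteristic $\neq 2$ the answer is yes for $\delta\leq 7$
by \cite{KM17}. It is also yes for every $\delta$ over certain special fields,
such as local fields; see the introduction of \cite{Bou24}.

For $\delta=8$, Mestre \cite{Mes94} treated the case of constant residues, where
a single quadratic extension of $k$ splits all the singular fibers. Casarotti,
Gammelgaard and Massarenti \cite{CGM25} divide the conic bundles with $\delta=8$
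into four families. Over infinite perfect $C_1$ fields of characteristic
$\neq 2$ they obtain a Zariski dense set of unirational members in each family,
and an open set in one of them. Over $\p^2$ there are special unirational conic
bundles whose discriminant has arbitrarily large degree \cite{MM21}, but the very
general one is expected not to be unirational; see \cite{DJR26}.

Symmetric powers enter \cite[Sec.7]{KM17} as a tool. There it is observed that
$\sym^N(S)$ is unirational if $S$ becomes unirational over an extension of degree
$N$. Then a dominant map $\sym^N(S)\map S$ is constructed for weak del~Pezzo
conic bundles of degree 1, over any field. Our proof of Theorem \ref{sym.thm}
builds on that argument and borrows from it the use of elementary
transformations centered on a fixed curve. We replace the base point of $|-K_S|$
by a divisor of degree $n$ on a bisection of genus $n$. Lemma \ref{exist.lem}
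provides such bisections, so no classification of conic bundles is needed. For
the stable birational types of these symmetric powers see \cite{Por24}.

Both theorems use the following version of the Enriques criterion.

\begin{lem}\label{enriques.lem}
Let $\pi:S\to \p^1$ be a conic bundle, $W$ a unirational $k$-variety and
$W\map\sym^n(S)$ a rational map whose composite with
$\sym^n(S)\to\sym^n(\p^1)=\p^n$ is dominant. Then $\sym^n(S)$ is unirational.
\end{lem}

Proof. Set $K:=k(\p^n)\subset K':=k(W)$. The universal divisor of degree $n$ is
a point of $\p^1_K$ whose residue field $L$ is separable of degree $n$ over $K$.
Let $G$ be the fiber of $\pi$ over this point; it is a smooth conic over $L$.
The generic fiber of $\sym^n(S)\to \p^n$ is $\Re_{L/K}(G)$.

By assumption this has a $K'$-point. Thus $G$ has a point over $L\otimes_KK'$
and becomes isomorphic to $\p^1$ there. So the function field of
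$\Re_{L/K}(G)_{K'}$ is purely transcendental over $K'$, and it contains the
function field of $\sym^n(S)$. \qed

\begin{say}[Proof of Corollary \ref{genus.cor}]
The family of conics $y^2=At^2+Bts+Cs^2$ has a smooth total space over the affine
$x$-line, with $4g+2$ singular fibers. At infinity, substitute $x=1/\xi$ and
$y=\eta/\xi^g$. The equation becomes $\xi\eta^2=G(\xi;t,s)$, where $G(0;t,s)$ is
a nondegenerate binary form since $\deg(B^2-4AC)=4g+2$. This gives a conic bundle
with $\delta=4g+3$, and (\ref{sym.thm}.1) applies. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{3fold.cor}]
Let $\alpha\in\br\bigl(\CC(\p^2)\bigr)$ be the class of the generic fiber. After
discarding repeated components and adding general lines, we may assume that
$\alpha$ is unramified outside a reduced curve $D_1+D_2$, where
$(\deg D_1,\deg D_2)$ is $(5,5)$ or $(6,4)$.

Blow up a general point of $D_1$. The exceptional curve $E$ meets the birational
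transform of $D_1+D_2$ in one point. By \cite[Sec.3]{AM72}, the residue of
$\alpha$ along $E$ is a double cover of $E\cong\p^1$ that is unramified outside
this point, hence it is trivial.

Projection from the chosen point identifies $\CC(\p^2)$ with $k(t)$, where
$k=\CC(x)$. On $\p^1_k$ the class $\alpha$ is unramified outside two subschemes
of degrees $\deg D_1-1$ and $\deg D_2$. These degrees are 4 and 5 in some order.
By Proposition \ref{kill.prop}, the generic fiber acquires a point over a field
$K\supset k(t)$ that is purely transcendental over $k$. Thus $\CC(Y)$ embeds in a
purely transcendental extension of $K$. \qed
\end{say}

\section{Bisections and elementary transformations}

In this section and the next, $T$ denotes either a conic bundle $S$, or the
blow-up of $S$ at a $k$-point that is the node of a singular fiber. We write
$\pi:T\to\p^1$ in both cases. Fix $n\geq 1$ and set
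$$
M_T:=-K_T+(n-1)F.
$$
Then $(M_T\cdot F)=2$ and $(M_T^2)=(K_T^2)+4(n-1)$. By adjunction, a smooth,
geometrically irreducible curve $C\in|M_T|$ has genus $n$.

\begin{say}[Elementary transformations]\label{elem.say}
Call a finite \'etale $k$-subscheme $Q\subset T$ {\it admissible} if its
geometric points lie on distinct smooth fibers. Blowing up $Q$ and contracting
the birational transforms of these fibers gives a surface $T_Q\to \p^1$ of the
same kind, with $(K_{T_Q}^2)=(K_T^2)$; see \cite[Sec.6]{KM17}. We identify $T$
and $T_Q$ over $\p^1\setminus\pi(Q)$.

Near a smooth fiber, \'etale locally on the base, $T$ is the bundle $\p(E)$ of
lines in a rank 2 vector bundle $E$. The transformation replaces $E$ by the
subsheaf of sections whose values along $\pi(Q)$ lie in the lines given by $Q$.
This description works in families, and it descends since the anticanonical class
is relatively ample there. So, if $U_N\subset\sym^N(T)$ is the open set of
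admissible subschemes of degree $N$, the surfaces $T_Q$ form a smooth proper
family over $U_N$.
\end{say}

\begin{lem}\label{exist.lem}
Assume that $k$ is algebraically closed. Then there is an admissible
$Q_0\subset T$ such that $|M_{T_{Q_0}}|$ contains a smooth irreducible curve $C$
that is separable over $\p^1$.
\end{lem}

Proof. Write $\Delta=\{z_1,\dots,z_\delta\}$. If $T\neq S$, let the blown-up node
lie over $z_1$. Contracting one line in each singular fiber exhibits $S$ as the
blow-up of a ruled surface $\p(E)$ at points $x_i$ lying over the $z_i$.

Choose a smooth irreducible curve $C$ of genus $n$ and a separable double cover
$f:C\to\p^1$, branched over $z_1$ if $T\neq S$. For instance, with $z_1=\infty$,
take $y^2=h(t)$ with $h$ squarefree of degree $2n+1$, or $y^2+y=t^{2n+1}$ in
characteristic 2. The curve $C$ embeds over $\p^1$ into $\p(E')$, where $E'$ is
the dual of $f_*\cO_C$. The class $K_{\p(E')}+C$ has degree 0 on the fibers, so
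adjunction gives
$$
K_{\p(E')}+C\sim (n-1)F.
\eqno{(\ref{exist.lem}.1)}
$$

Take $m\gg 1$. Pick points $c_i\in C$ over $z_i$ and linear isomorphisms
$\phi_i:E'_{z_i}\to E(m)_{z_i}$ that send the line $c_i$ to the line $x_i$. Let
$V$ be the affine space of all homomorphisms $\phi:E'\to E(m)$ such that
$\phi(z_i)=\phi_i$ for every $i$. Since $m$ is large, $V$ surjects onto the space
of 1-jets of homomorphisms at every $z\notin\Delta$. The 1-jets whose determinant
vanishes to order $\geq 2$ form a subset of codimension 2. As $z$ moves in a
curve, $\det\phi$ has only simple zeros for general $\phi\in V$.

At such a zero $\phi$ has the local form $\operatorname{diag}(1,t)$. Thus the
birational map between $\p(E')$ and $\p(E)$ given by $\phi$ is an elementary
transformation at points on distinct fibers, and it is an isomorphism near
$\Delta$. Perform on $\p(E')$ the blow-ups that correspond to $T\to\p(E)$. The
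resulting surface is $T_{Q_0}$ for some admissible $Q_0$.

The first centers are the $c_i$, which lie on $C$. If $T\neq S$ then $C$ is
tangent to the fiber at $c_1$, so its birational transform passes through the
node that is blown up next. Hence every center is a smooth point of the
birational transform of $C$. Such blow-ups preserve the relation
(\ref{exist.lem}.1), so $C\in|M_{T_{Q_0}}|$. \qed

\medskip

Further elementary transformations change the normal bundle of $C$ without
changing $C$. For $n=1$ this computation is in \cite[Sec.6]{KM17}.

\begin{lem}\label{move.lem}
Assume that $k$ is algebraically closed and let $C\in|M_T|$ be smooth and
irreducible. Let $R\subset C$ be an admissible set of $m$ points at which
$C\to\p^1$ is \'etale. Then the birational transform $C_R\subset T_R$ is
isomorphic to $C$, it belongs to $|M_{T_R}|$, and
$$
M_{T_R}|_{C_R}\sim (M_T+mF)|_C-2R.
$$
\end{lem}

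Proof. It is enough to treat $R=\{r\}$. The fiber through $r$ cuts out $r+r'$ on
$C$. Blowing up $r$ twists the normal bundle of $C$ by $-r$. The birational
transform of the fiber then meets $C$ transversally at $r'$ only. Contracting it
leaves $C$ smooth and twists the normal bundle by $r'$. The total change is
$r'-r\sim F|_C-2r$. Both morphisms are blow-ups of smooth points of $C$, so the
relation $K+C\sim(n-1)F$ is preserved. \qed

\section{Unirationality of symmetric powers}

\begin{const}\label{psi.const}
Assume that
$$
(K_T^2)\geq 3-3n,\qtq{and that} (K_T^2) \mbox{ is odd or $n$ is even.}
\eqno{(\ref{psi.const}.1)}
$$
Set $d:=(M_T^2)$. The inequality says that $d\geq n-1$. Since
$d\equiv (K_T^2)\bmod 2$, the parity condition allows us to write
$$
n=\lambda d+2\mu\qtq{with} \lambda\in\{1,2\},\ \mu\in\ZZ.
$$

Let $U_N^0\subset U_N$ be the open set of those $Q$ for which
$H^i(T_Q,M_{T_Q})=0$ for $i=1,2$. By cohomology and base change, the spaces
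$H^0(T_Q,M_{T_Q})$ form a vector bundle over $U_N^0$. Its rank is $d-n+2\geq 1$
by Riemann--Roch. Let $W_N\to U_N^0$ be the associated projective bundle. It
parametrizes pairs $(Q,C)$ with $C\in|M_{T_Q}|$. On such a curve consider the
divisor class
$$
L:=(\lambda M_{T_Q}+\mu F)|_C,
$$
which has degree $n$. Let $W_N^0\subset W_N$ be the open set defined by the
following conditions.
\begin{enumerate}\setcounter{enumi}{1}
\item $C$ is smooth and geometrically irreducible, hence of genus $n$.
\item $H^1(C,L)=0$, hence $|L|$ consists of a single divisor $D$.
\item $D$ is \'etale, and it is disjoint from the singular fibers and from the
fibers over $\pi(Q)$.
\end{enumerate}
By cohomology and base change again, the divisors $D$ form a flat family over
$W_N^0$. By (4) we can view each $D$ as a subscheme of $S$. We get a $k$-morphism
$$
\Psi_N:W_N^0\to\sym^n(S),\qquad (Q,C)\mapsto D.
$$
\end{const}

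\begin{prop}\label{dom.prop}
Assume $(\ref{psi.const}.1)$. Then, for every sufficiently large $N$, the set
$W_N^0$ is nonempty and $\sym^n(\pi)\circ\Psi_N:W_N^0\to\p^n$ is dominant.
\end{prop}

Proof. Both claims are geometric, so let $k$ be algebraically closed. Take $Q_0$
and $C\subset T_{Q_0}$ as in Lemma \ref{exist.lem}. Let $N=\deg Q_0+m$, where
$m\geq n+1$.

For general $R=(r_1,\dots,r_m)\in C^m$ the set $Q:=Q_0\cup R$ is admissible and
$T_Q=(T_{Q_0})_R$. By Lemma \ref{move.lem}, $|M_{T_Q}|$ contains a curve
$C_R\cong C$ with normal bundle
$$
\nu(R):=(M_{T_{Q_0}}+mF)|_C-2(r_1+\cdots+r_m)\in\pic^d(C).
$$
The Abel--Jacobi map from $C^n$ is surjective, and so is multiplication by 2 on
the Jacobian. Thus $\nu:C^m\to\pic^d(C)$ is surjective. Since $m\geq n+1$, it
remains surjective if we fix any one of the $r_j$.

In particular $\nu(R)$ is a general line bundle of degree $d\geq n-1$ on a curve
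of genus $n$, so $H^1\bigl(C,\nu(R)\bigr)=0$. As $T_Q$ is rational, the sequence
$$
0\to\cO_{T_Q}\to\cO_{T_Q}(C_R)\to\nu(R)\to 0
$$
shows that $Q\in U_N^0$. Hence $(Q,C_R)$ is a point of $W_N$ that satisfies
(\ref{psi.const}.2).

Since $\lambda\neq 0$, the class $L=\lambda\nu(R)+\mu F|_C$ is a general point of
$\pic^n(C)$. So (\ref{psi.const}.3) holds and $D$ is a general point of
$\sym^n(C)$. This stays true when one $r_j$ is fixed and the others are general.
Therefore $D$ avoids the fiber through each $r_j$. It is also reduced, and it
avoids the singular fibers and the fibers over $\pi(Q_0)$. This is
(\ref{psi.const}.4).

Thus $(Q,C_R)\in W_N^0$ for general $R$. The corresponding divisors $D$ are dense
in $\sym^n(C)$, so their images are dense in $\sym^n(\p^1)$. \qed

\begin{cor}\label{T.cor}
If $(\ref{psi.const}.1)$ holds then $\sym^n(S)$ is unirational over $k$.
\end{cor}

Proof. Over $\bar k$ the morphism $\pi:T\to\p^1$ has a section with nonnegative
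self-intersection. This is a smooth point of the scheme of sections. Hence $\pi$
has a section over some finite separable extension $k'/k$, and $T_{k'}$ is
rational.

Take $N=j\cdot[k':k]$ with $j\gg1$. The variety
$\bigl(\Re_{k'/k}(T_{k'})\bigr)^j$ is rational over $k$ and dominates
$\sym^N(T)$. By Proposition \ref{dom.prop}, $W_N^0$ is a nonempty open subset of
the projectivization of a vector bundle over an open subset of $\sym^N(T)$. Thus
$W_N^0$ is unirational, and Lemma \ref{enriques.lem} applies to $\Psi_N$. \qed

\begin{say}[Proof of Theorem \ref{sym.thm}]
Since $(K_S^2)=8-\delta$, cases (1) and (2) say that (\ref{psi.const}.1) holds
for $T=S$. They follow from Corollary \ref{T.cor}.

In case (3) we may thus assume that $\delta$ is even. Let $p\in S(k)$. If $p$
lies on a smooth fiber, blowing it up gives a conic bundle with
$\delta+1\leq 3n+5$ singular fibers, and (1) applies. If $p$ is a smooth point of
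a singular fiber, then the line through $p$ is defined over $k$. Contracting it
gives a conic bundle with $\delta-1$ singular fibers, and again (1) applies.
Finally, if $p$ is a node, let $T$ be the blow-up of $S$ at $p$. Then
$(K_T^2)=7-\delta$ is odd and $\geq 3-3n$, so Corollary \ref{T.cor} applies. \qed
\end{say}

\section{Conic bundles without points of small odd degree}

\begin{prop}\label{sharp.prop}
Fix $\delta\geq 0$ and an odd $n\geq 1$. The following are equivalent.
\begin{enumerate}
\item $\sym^n(S)$ is unirational for every conic bundle $S$ with $\delta$
singular fibers over every field.
\item $\delta$ is odd and $\delta\leq 3n+5$.
\end{enumerate}
\end{prop}

Proof. By Theorem \ref{sym.thm}, (2) implies (1). If (2) fails, we give examples
in characteristic 0 where $\sym^n(S)$ has no $k$-point. Such a point would be an
effective 0-cycle of degree $n$. Over any extension of $k$, its support would
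contain a closed point of odd degree $\leq n$.

If $\delta$ is even, take $x^2+y^2+(s^\delta+t^\delta)z^2=0$ over ${\mathbb R}$.
It has no real points.

Otherwise $\delta$ is odd and $\delta\geq 3n+6$. Write $\delta=d_1+d_2+d_3$ with
odd $d_i\geq n+2$. The forms
$$
A_1=t^{d_1}-2s^{d_1},\quad A_2=t^{d_2}-3s^{d_2},\quad A_3=t^{d_3}-5s^{d_3}
$$
are distinct and irreducible over $\QQ$. Their degrees have the same parity, so
$$
A_1x^2+u_1A_2y^2+u_2A_3z^2=0
\eqno{(\ref{sharp.prop}.3)}
$$
defines a conic bundle over $\QQ(u_1,u_2)$ in a suitable $\p^2$-bundle over
$\p^1_{st}$. It has $\delta$ singular fibers.

Let $K$ be an extension of $\QQ((u_1))((u_2))$ of odd degree $\leq n$. The rank 2
valuation extends uniquely to $K$. Its value group $\Gamma$ contains $\ZZ^2$ with
odd index, and its residue field has degree $\leq n$ over $\QQ$. Represent a
point of $\p^1(K)$ by integral coordinates $(s,t)$, one of which is a unit. Since
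$d_i>n$, every $A_i(s,t)$ is a unit. The values of $1,u_1,u_2$ are distinct in
$\Gamma/2\Gamma$, so the nonzero terms of (\ref{sharp.prop}.3) have distinct
values. Hence $S(K)=\emptyset$. \qed

\section{Unirationality for 8 and 9 singular fibers}

From now on $k$ is an infinite $C_1$ field of characteristic $\neq 2$. Its finite
extensions are again $C_1$, and $\br(k)=0$. Killing residues by a quadratic base
change is a method of Mestre \cite{Mes96}; towers of such base changes are used
in \cite{Bou24}. We use two double covers, one for each part of $\Delta$. Their
fiber product has genus 1 in general, so it does not give a rational
multi-section. We obtain one by letting the covers move and following a point on
the fiber product.

\begin{say}[Residues]\label{res.say}
We use the following facts; see \cite[Secs.1.4, 1.5, 6.2 and 11.3]{CTS21}. All
valuations are discrete, of rank 1 and trivial on $k$.

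A class $\alpha\in\br(K)[2]$ has a residue in $\kappa^*/\kappa^{*2}$ at every
valuation of $K$ with residue field $\kappa$. Under an extension of valued fields
with ramification index $\ell$, the residue $a$ is replaced by the image of
$a^\ell$. If $K/k$ is finitely generated and purely transcendental, and all
residues of $\alpha$ are trivial, then $\alpha$ comes from $\br(k)$, hence is
zero.

The generic fiber of a conic bundle defines a class in $\br\bigl(k(t)\bigr)[2]$
that is unramified outside $\Delta$. The conic has a point over an extension of
$k(t)$ iff this class vanishes there. For $\tau\in K$ transcendental over $k$, we
write $\tau^*\alpha$ for the image of $\alpha\in \br\bigl(k(t)\bigr)$ under
$t\mapsto\tau$.
\end{say}

\begin{defn}[A surface of double covers]\label{X.defn}
Let $Z\subset\p^1$ be an \'etale subscheme of degree 5 and
$a\in H^0(Z,\cO_Z)^*$. The space of binary quadratic forms injects into
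$H^0\bigl(Z,\cO_Z(2)\bigr)$ with codimension 2. Let $X(Z,a)\subset\p^4$ be the
scheme of those nonzero $w\in H^0\bigl(Z,\cO_Z(1)\bigr)$, up to scalars, such that
$$
aw^2=q_w|_Z\qtq{for a binary quadratic form} q_w.
$$
Over $\bar k$, choose a coordinate in which $Z$ is the set of roots
$t_1,\dots,t_5$ of a polynomial $P$. Then the equations of $X(Z,a)$ are
$$
\sum_i\frac{a_i}{P'(t_i)}w_i^2=\sum_i\frac{a_it_i}{P'(t_i)}w_i^2=0.
$$
The $t_i$ are distinct, so $X(Z,a)$ is a smooth del~Pezzo surface of degree 4.
Two quadratic forms in 5 variables over a $C_1$ field have a common nontrivial
zero \cite[Prop.1.2.6]{Poo17}. A del~Pezzo surface of degree $\geq 3$ with a
$k$-point is unirational \cite{Man86, Kol02}. Thus $X(Z,a)$ is unirational and its
$k$-points are dense.

The map $w\mapsto q_w$ is a finite surjection $X(Z,a)\to\p^2$. Hence the set
$\Sigma\subset X(Z,a)$ of those $w$ for which $q_w$ has a double root at a point
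of $Z$ is finite.

Once an affine coordinate $t$ is chosen, we view $q_w$ as a polynomial of degree
$\leq 2$. Scaling $w$ multiplies $q_w$ by a square.
\end{defn}

\begin{lem}\label{res.lem}
Let $\alpha\in\br\bigl(k(t)\bigr)[2]$ have residue $a(z)$ at a closed point
$z\in Z\setminus\{\infty\}$. Let $(K,v)$ be a complete discretely valued
extension of $k$, and let $\tau\in K$ be transcendental over $k$ and specialize
to $z$. Assume that there is a $K$-point $w$ of $X(Z,a)$, whose specialization is
not in $\Sigma$, such that $q_w(\tau)$ is a square in $K$. Then $\tau^*\alpha$ is
unramified at $v$.
\end{lem}

Proof. By Hensel's lemma, $k(z)$ embeds into the valuation ring of $K$ in such a
way that the image $\theta$ of $t$ satisfies $\ell:=v(\tau-\theta)>0$. Since $z$
is separable, $\ell$ is the ramification index of $v$ over $z$. Suppose that the
residue $a(z)^\ell$ is nontrivial. Then $\ell$ is odd and $a(z)$ is not a square
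in the residue field of $K$.

Scale $w$ to be integral with nonzero reduction. Then $q:=q_w$ is also integral
with nonzero reduction. Write $q(\tau)=y^2$ and let $c$ be the coefficient of
$t^2$ in $q$. Then
$$
y^2-a(z)w(z)^2=q(\tau)-q(\theta)=
(\tau-\theta)\bigl(q'(\theta)+c(\tau-\theta)\bigr).
$$
The left hand side has valuation $2\min\{v(y),v(w(z))\}$ and the right hand side
has positive valuation. So $v(w(z))>0$, and the reduction of $\theta$ is a root of
the reduction of $q$. It is a simple root since $w$ does not specialize into
$\Sigma$. Thus $q'(\theta)$ is a unit and the right hand side has odd valuation
$\ell$, a contradiction. \qed

\begin{lem}\label{curve.lem}
Let $x$ be a $k$-point of $X:=X(Z,a)$ that lies neither in $\Sigma$ nor on a line
of $X_{\bar k}$. Let $h\in k(X)$ be nonconstant and regular at $x$. Then there is
a $k$-morphism $\gamma:\p^1\to X\setminus\Sigma$ whose image contains $x$ and
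such that $h\circ\gamma$ is nonconstant.
\end{lem}

Proof. The blow-up of $X$ at $x$ is a smooth cubic surface, and the exceptional
curve is a line on it. The residual conics of this line form a base point free
pencil. Each of them meets the line, so its image in $X$ passes through $x$. Only
finitely many of these conics are singular, or meet the preimage of $\Sigma$, or
map into the divisor of zeros of $h-h(x)$. Take any other member defined over
$k$. It is isomorphic to $\p^1$ since $k$ is $C_1$. \qed

\begin{say}[Double equations]\label{double.say}
The classical method of Diophantus for double equations makes two monic quadratic
polynomials take square values at the same point. Write them as
$q_j=(t+b_j)^2-e_j$ for $j=1,2$ and set
$$
u:=\frac{e_2-e_1}{2(b_2-b_1)},\qquad
\tau:=\frac12\Bigl(u+\frac{e_1}{u}\Bigr)-b_1
=\frac12\Bigl(u+\frac{e_2}{u}\Bigr)-b_2.
\eqno{(\ref{double.say}.1)}
$$
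The two expressions for $\tau$ agree by the choice of $u$, and
$$
q_j(\tau)=\frac14\Bigl(u-\frac{e_j}{u}\Bigr)^2\qtq{for} j=1,2.
\eqno{(\ref{double.say}.2)}
$$
The function $\tau=\tau(q_1,q_2)$ is symmetric in $q_1,q_2$. It is regular where
$b_1\neq b_2$ and $e_1\neq e_2$. For each fixed $q_1$ it is a nonconstant
function of $q_2$.

If $\infty\in Z$ and $a(\infty)=1$, then the coefficient of $t^2$ in $q_w$ is
$w(\infty)^2$. In this case we work on the open set $w(\infty)\neq 0$ of $X(Z,a)$
and scale $w$ so that $q_w$ is monic.
\end{say}

\begin{prop}\label{kill.prop}
Let $\Delta\subset\p^1$ be an \'etale subscheme that satisfies
$(\ref{nine.thm}.1)$ or $(\ref{nine.thm}.2)$, and let
$\alpha\in\br\bigl(k(t)\bigr)[2]$ be unramified outside $\Delta$. Then there are
a rational $k$-variety $W$ and a nonconstant $\tau\in k(W)$ such that
$\tau^*\alpha=0$.
\end{prop}

Proof. For each subscheme $Z$ below, $a$ denotes a unit on $Z$ that represents
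the residues of $\alpha$, with $a=1$ at the points outside $\Delta$. We are free
to change the coordinate on $\p^1$. By Paragraph \ref{res.say} it is enough to
find $W$ and $\tau$ such that $\tau^*\alpha$ is unramified at every valuation of
$k(W)$. This is automatic unless $\tau$ specializes to a point of $\Delta$.

\medskip
{\it Case 1.} After adding $k$-points, we may assume that
$\Delta\subset Z_1\sqcup Z_2$, where $\deg Z_1=5$ and $\deg Z_2=4$. Pick a
$k$-point $w_1\in X(Z_1,a)\setminus\Sigma$ such that $q_1:=q_{w_1}$ has distinct
roots. The conic $y^2=q_1$ is isomorphic to $\p^1_k$, so $q_1$ takes a nonzero
square value at some $k$-point outside $Z_1\cup Z_2$. Choose the coordinate $t$
so that this point is $\infty$. After scaling $w_1$, the polynomial $q_1$ is
monic.

Set $X:=X(Z_2\cup\{\infty\},a)$. Since $w\mapsto q_w$ is dominant,
$h(w):=\tau(q_1,q_w)$ is a nonconstant rational function on $X$. Applying
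Lemma \ref{curve.lem} at a general $k$-point, we get
$\gamma:W:=\p^1\to X\setminus\Sigma$ such that $\tau:=h\circ\gamma$ is
nonconstant. Let $w_2\in X\bigl(k(W)\bigr)$ be the point given by $\gamma$.

By (\ref{double.say}.2), both $q_{w_1}(\tau)$ and $q_{w_2}(\tau)$ are squares in
$k(W)$. The point $w_1$ is constant and $w_2$ comes from a complete curve that
avoids $\Sigma$. So neither specializes into the corresponding set $\Sigma$ at
any valuation. If $\tau$ specializes to a point of $Z_j$, apply
Lemma \ref{res.lem} to $w_j$ over the completion. It shows that $\tau^*\alpha$ is
unramified there.

\medskip
{\it Case 2.} Here $\Delta_{k'}=Z\sqcup\bar Z$, where $k'/k$ is quadratic and
the bar denotes conjugation. Choose $t$ so that $\infty\notin\Delta$. Set
$X:=X(Z\cup\{\infty\},a)$, a surface over $k'$. Over $k'$ we have
$\Re_{k'/k}(X)=X\times\bar X$. Since (\ref{double.say}.1) is symmetric,
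$(w,w')\mapsto\tau(q_w,q_{w'})$ is a rational function on $\Re_{k'/k}(X)$ defined
over $k$.

The variety $\Re_{k'/k}(X)$ is unirational, so we can choose a general $k$-point
$(x,\bar x)$ on it. Apply Lemma \ref{curve.lem} over $k'$ to $x$ and
$h(w):=\tau(q_w,q_{\bar x})$. We get $\gamma:\p^1_{k'}\to X\setminus\Sigma$, and
hence a morphism
$$
W:=\Re_{k'/k}(\p^1_{k'})\to\Re_{k'/k}(X)
$$
from a rational surface. Its image contains $(x,\bar x)$ and, over $k'$, the curve
$\gamma(\p^1)\times\{\bar x\}$. Thus our function pulls back to a nonconstant
$\tau\in k(W)$. The first projection gives a point $w\in X\bigl(k'(W)\bigr)$ that
factors through $\gamma$, and $q_w(\tau)$ is a square in $k'(W)$ by
(\ref{double.say}.2).

Let $K$ be the completion of $k(W)$ at a valuation where $\tau$ specializes to a
point $z\in\Delta$. The projection $Z\to\Delta$ is an isomorphism of
$k$-schemes, so it makes $k(z)$ an extension of $k'$. By Hensel's lemma we get an
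embedding $k'\subset K$ for which $\tau$ specializes to a point of
$Z\subset\p^1_{k'}$. Then $K\supset k'(W)$, and Lemma \ref{res.lem}, applied over
$k'$ to $w$, shows that $\tau^*\alpha$ is unramified. \qed

\begin{say}[Proof of Theorem \ref{nine.thm}]
Apply Proposition \ref{kill.prop} to the class of the generic fiber of $\pi$. The
conic acquires a $k(W)$-point, so the dominant map $\tau:W\map\p^1$ lifts to a
map $W\map S$. By the case $n=1$ of Lemma \ref{enriques.lem}, $S$ is unirational.
\qed
\end{say}

\begin{thebibliography}{CGM25}

\bibitem[AM72]{AM72}
M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties
which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[Bou24]{Bou24}
E.~Boughattas, \emph{Unirationality and $R$-equivalence for conic bundles over
quasi-finite fields}, arXiv:2410.19686.

\bibitem[CGM25]{CGM25}
A.~Casarotti, S.~Gammelgaard and A.~Massarenti, \emph{On the unirationality of
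conic bundles with discriminant of degree eight}, arXiv:2511.17213.

\bibitem[CTS21]{CTS21}
J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck
group}, Springer, 2021.

\bibitem[DJR26]{DJR26}
J.~Diller, L.~Ji and E.~Riedl, \emph{Nonexistence of degree two rational
multisections of conic bundles over the plane}, arXiv:2609.00185.

\bibitem[Isk67]{Isk67}
V.~A.~Iskovskikh, \emph{Rational surfaces with a pencil of rational curves},
Mat. Sb. \textbf{74} (1967), 608--638.

\bibitem[KM17]{KM17}
J.~Koll\'ar and M.~Mella, \emph{Quadratic families of elliptic curves and
unirationality of degree 1 conic bundles}, Amer. J. Math. \textbf{139} (2017),
915--936; arXiv:1412.3673.

\bibitem[Kol02]{Kol02}
J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu
\textbf{1} (2002), 467--476.

\bibitem[Man86]{Man86}
Yu.~I.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

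\bibitem[Mel14]{Mel14}
M.~Mella, \emph{On the unirationality of 3-fold conic bundles}, arXiv:1403.7055.

\bibitem[Mes94]{Mes94}
J.-F.~Mestre, \emph{Annulation, par changement de variable, d'\'el\'ements de
$\br_2(k(x))$ ayant huit p\^oles, \`a r\'esidu constant}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{319} (1994).

\bibitem[Mes96]{Mes96}
J.-F.~Mestre, \emph{Annulation, par changement de variable, d'\'el\'ements de
$\br_2(k(x))$ ayant cinq p\^oles}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{322} (1996).

\bibitem[MM21]{MM21}
A.~Massarenti and M.~Mella, \emph{On the birational geometry of conic bundles
over the projective space}, arXiv:2110.10057.

\bibitem[Poo17]{Poo17}
B.~Poonen, \emph{Rational points on varieties}, Graduate Studies in Mathematics,
vol.~186, Amer. Math. Soc., 2017.

\bibitem[Por24]{Por24}
M.~Porzio, \emph{On the stable birationality of Hilbert schemes of points on
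surfaces}, arXiv:2408.07593.

\end{thebibliography}

\end{document}
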